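# A short proof that the homotopy types of a log scheme agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carchedi, Scherotzke, Sibilla and Talpo compare five homotopy types attached to a fine saturated log scheme. We give a short proof of their theorem, with no hypothesis on the characteristic and no quasi-compactness assumption. It rests on one stalk computation and one Vietoris lemma. The Talpo–Vistoli equivalence of topoi and the comparison with the Kato–Nakayama space, which the original argument takes as inputs, are reproved along the way.

## 1. Introduction

The *shape* of an ∞-topos $\mathcal E$ is the pro-space corepresenting $V\mapsto\Gamma(\mathcal E,\underline V)$, where $\underline V$ is the constant sheaf on the space $V$. A map of pro-spaces is a *protruncated equivalence* if it induces an equivalence on maps into every truncated space. It is a *profinite equivalence* if it does so for every π-finite space. The first condition implies the second.

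Let $X$ be a fine saturated (fs) log scheme. Write $X_n$ for its $n$-th root stack and $X_\infty=\lim X_n$ for its infinite root stack. Positive integers are always ordered by divisibility. Let $\mathcal R$ be the site of étale maps to $X_\infty$ that are representable by algebraic spaces. Consider:

1. the shape of the Kummer étale ∞-topos $\mathrm{Sh}(X_{\text{két}})$;
2. the étale homotopy type of the stack $X_\infty$;
3. the limit, in pro-spaces, of the étale homotopy types of the $X_n$;
4. the shape of $\mathrm{Sh}(\mathcal R)$;
5. if $X$ is locally of finite type over $\mathbb C$, the homotopy type of the Kato–Nakayama space $X^{\log}$.

**Theorem.** *Let $X$ be any fs log scheme.*

* **(a)** *The pro-spaces (1) and (4) are equivalent, and there is a natural protruncated equivalence from (2) to (1).*
* **(b)** *The natural map from (2) to (3) is a profinite equivalence.*
* **(c)** *If $X$ is locally of finite type over $\mathbb C$, there is a natural profinite equivalence from (5) to (1).*

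### Previous work

This is Theorem A of Carchedi–Scherotzke–Sibilla–Talpo [CSST2], together with its protruncated refinement, Theorem 4.19. Their argument has four parts.

* The comparison of (1) and (4) is taken from Talpo–Vistoli [TV, §6].
* The comparison of (3) and (5) is the main result of [CSST1].
* The comparison of (2) and (3) uses fpqc descent for π-finite constant stacks, deduced from the v-descent theorem in [BM]. It also uses hypercovers and an appendix on profinite spaces.
* The comparison of (2) and (4) uses higher Deligne–Mumford stacks and a change of universe.

Two intermediate statements of [CSST2] do not hold in the generality claimed; see §7.

Some of these steps have later alternatives. Haine–Holzschuh–Wolf [HHW] deduce arc-descent for the profinite étale homotopy type from nonabelian proper base change. Achinger–Talpo [AT, Theorem 4.3] compare (1) and (5) directly; for cohomology this is [KN, Theorem 0.2(1)]. I know of no other proof of the comparisons among (2), (3) and (4).

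### What is new

The proof is new, and it uses none of the results just listed. It comes from two observations.

* Over a log strict localization, $X_\infty$ has an atlas whose Čech nerve consists entirely of strictly local schemes. This gives (a), including the Talpo–Vistoli theorem. Beyond the étale topology, our sheaves need descent only along integral surjections, which is elementary.
* The fibres of $X_\infty\to X_n$ and of $X^{\log}\to X^{\mathrm{an}}$ look like tori, and extracting $e$-th roots kills their higher cohomology with $e$-torsion coefficients. One lemma turns this into both (b) and (c). The same $e$ works at every point, so no gluing or quasi-compactness is needed.

Several ideas are classical. Integral descent goes back to [SGA4, VIII], and the Postnikov argument in Lemma 5 to [AM, §4]. Log strict localizations come from the work of Kato and Nakayama surveyed in [Il, §4]. Comparing torus fibres is the guiding idea of [KN] and [CSST1].

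## 2. Conventions and quoted results

### Sheaves

Sheaves take values in spaces. A presheaf is *truncated* if, for some $d$, all its values are $d$-truncated. We use two formal facts throughout.

* On $d$-truncated spaces, totalization $\operatorname{Tot}$ is a finite limit, so it commutes with filtered colimits.
* A family of points that is conservative for sheaves of sets is conservative for truncated sheaves.

Geometric points are spectra of algebraically closed fields. A *strictly local* scheme is the spectrum of a strictly henselian local ring. To keep sites small, we bound the sizes of rings and index sets by a sufficiently large cardinal.

For a stack $\mathcal Z$, let $\mathrm{Sh}(\mathcal Z)$ be the ∞-topos of étale sheaves on the category $\mathrm{Aff}/\mathcal Z$ of all affine schemes over $\mathcal Z$. For such a sheaf $F$ and a stack $\mathcal Y$ over $\mathcal Z$, put
$$F(\mathcal Y)=\lim_{T\in \mathrm{Aff}/\mathcal Y}F(T).$$
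Restriction to a small étale site commutes with sheafification, so $\underline V(\mathcal Z)=\lim_T\Gamma(T_{\text{ét}},\underline V)$. The étale homotopy type of $\mathcal Z$ is the colimit of those of the affine schemes over it. It is therefore the shape of $\mathrm{Sh}(\mathcal Z)$; compare [Ca, Theorem 2.40].

### Root stacks and charts

Write $\frac1\infty P=P_{\mathbb Q}=\bigcup_n\frac1nP$. For $n\le\infty$, a $T$-point of $X_n$ is an integral log structure $N$ on $T$, together with a morphism $(T,N)\to X$ that identifies $\overline N$ with $\frac1n\overline M_X|_T$; see [BV] and [TV, §3]. The log structure $N$ is saturated, and it is fs if $n<\infty$.

Suppose that $W$ has a chart by a sharp fs monoid $P$, and let $P\subset Q\subset P_{\mathbb Q}$. Put
$$W[Q]=W\times_{\operatorname{Spec}\mathbb Z[P]}\operatorname{Spec}\mathbb Z[Q],\qquad W^{(n)}=W[\tfrac1nP],\qquad G_Q=\operatorname{Spec}\mathbb Z[P_{\mathbb Q}^{\mathrm{gp}}/Q^{\mathrm{gp}}].$$
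We give $W[Q]$ the log structure with chart $Q$. The morphisms $W[Q]\to W$ and $G_Q\to\operatorname{Spec}\mathbb Z$ are integral, in the sense of ring extensions.

**Local notation.** At a geometric point $x=\operatorname{Spec}k$ of $X$, we choose a chart with $P=\overline M_{X,x}$ on an étale neighbourhood. Then $W$ runs through the smaller affine étale neighbourhoods of $x$, and $S=\lim W$ is the strict localization. We write $p=\operatorname{char}k\ge0$.

### Quoted results

Apart from general facts about schemes and sheaves, we use the following.

**(Q1) Quotient presentation** [TV, Corollary 3.13]. The map $W^{(\infty)}\to W_\infty$ is an fpqc torsor under $G_P$. Applied to $W[Q]$ with $Q$ fs, this says that $W^{(\infty)}\to W[Q]_\infty$ is a torsor under $G_Q\subset G_P$.

**(Q2) Kato's chart criterion** ([Ka, 3.5], [Il, §1]). If $Q$ is fs, $P\subset Q\subset\frac1nP$, and $n$ is invertible on $W$, then $W[Q]\to X$ is Kummer étale. If $Y\to X$ is Kummer étale, then every geometric point of $Y$ over $x$ has an étale neighbourhood that is strict étale over such a $W[Q]$.

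**(Q3) Construction of the Kato–Nakayama space** [KN, §§1–2]. Let $Y$ be fs and locally of finite type over $\mathbb C$. The map $Y^{\log}\to Y^{\mathrm{an}}$ is proper, and its fibre over $y$ is functorially a torsor under $\operatorname{Hom}(\overline M^{\mathrm{gp}}_{Y,y},S^1)$. On $X_{\text{két}}$, the functor $Y\mapsto Y^{\log}$ preserves fibre products and jointly surjective families, and sends morphisms to local homeomorphisms.

**(Q4) Riemann existence for ordinary schemes** ([AM, Theorem 12.9]; see also [Ca, §4]). If $Z$ is affine of finite type over $\mathbb C$ and $V$ is π-finite, then $\underline V(Z)\to\Gamma(Z^{\mathrm{an}},\underline V)$ is an equivalence.

Only part (c) uses (Q3) and (Q4).

## 3. Rigid sheaves

Call a truncated presheaf $F$ on $\mathrm{Aff}/\mathcal Z$ *rigid* if:

* **(C)** $F(\lim T_i)=\operatorname{colim}F(T_i)$ for every cofiltered system in $\mathrm{Aff}/\mathcal Z$;
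* **(R)** $F$ sends local morphisms between strictly local schemes to equivalences.

For example, the sheaf of sections of a representable étale map is rigid.

If $F$ is a rigid sheaf, the stalk of $F|_{T_{\text{ét}}}$ at a geometric point $t$ is $F(t)$. So a map of rigid sheaves is an equivalence if it is one on geometric points.

**Lemma 1.** *The sheafification of a rigid presheaf is rigid. In particular, $\underline V$ is rigid for every truncated space $V$.*

*Proof.* Sheafification is a transfinite iteration of the construction
$$F^+(T)=\operatorname*{colim}_{R}\ \lim_{T'\in R}F(T'),$$
where $R$ runs through the covering sieves of $T$ [HTT, §6.2.2]. Filtered colimits preserve $d$-truncatedness, (C) and (R), so it suffices to treat $F^+$.

The presheaf $F^+$ is $d$-truncated if $F$ is. It agrees with $F$ on a strictly local scheme, whose only covering sieve is the maximal one. This gives (R).

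For (C), we may restrict to sieves generated by finite affine étale covers. If $T=\lim T_i$, then such covers of $T$, and refinements between them, descend to some $T_i$. The limit over such a sieve is the totalization of the Čech complex of the cover, and this commutes with the filtered colimit over $i$. ∎

Let $S$ be strictly local over $\mathcal Z$, and let $s$ be a geometric point over its closed point. If $Z\to S$ is finite, then $Z$ is a disjoint union of strictly local schemes, indexed by the set $Z(s)$ of lifts of $s$. An integral morphism $Z\to S$ is a cofiltered limit of finite ones, so in that case $Z(s)$ is a profinite set. For a rigid sheaf $F$ we obtain, naturally in $Z$,
$$F(Z)=C\bigl(Z(s),F(s)\bigr). \tag{3.1}$$
Here $C(\lim\Sigma_i,V)=\operatorname{colim}V^{\Sigma_i}$ for a cofiltered system of finite sets $\Sigma_i$. Note also that $Z$ is strictly local if $Z(s)$ is a single point.

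**Lemma 2.** *Let $F$ be a rigid sheaf on $\mathcal Z$. Let $U\to\mathcal Y$ be a map of stacks over $\mathcal Z$ whose base change to every affine scheme is an integral surjection of schemes. If $U_\bullet$ is its Čech nerve, then $F(\mathcal Y)=\operatorname{Tot}F(U_\bullet)$.*

*Proof.* Write $\mathcal Y$ as a colimit of affine schemes. Colimits of presheaves are stable under base change, so we may assume that $\mathcal Y$ is affine.

As functors of an affine étale $\mathcal Y$-scheme, both sides are truncated sheaves. Passing to stalks and using (C), we may assume that $\mathcal Y$ is strictly local.

By (3.1), the right side is now $\operatorname{Tot}C(\Sigma^{\bullet+1},F(s))$, where $\Sigma=U(s)$ is a nonempty profinite set. Any point of $\Sigma$ gives an extra degeneracy. So the totalization is $F(s)=F(\mathcal Y)$. ∎

Integrality and surjectivity are fpqc local on the base, so Lemma 2 applies to the torsors in (Q1).

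## 4. The stalk computation and part (a)

Use the local notation at $x$. For $n\le\infty$, the fibre of $W^{(n)}$ over $x$ is the spectrum of $k[\frac1nP]/(P\smallsetminus 0)$. Every nonconstant monomial in this ring is nilpotent, so the fibre has exactly one $k$-point. This has two consequences.

* Each $S^{(n)}$ is strictly local.
* Up to isomorphism, $X_\infty$ has exactly one $k$-point $\xi$ over $x$, and it comes from the closed point of $S^{(\infty)}$.

The second follows from (Q1): a $G_P$-torsor over $k$ is nonempty and integral over $k$, so it has a $k$-point.

**Lemma 3.** *The assignment $Y\mapsto Y_\infty$ is a functor $X_{\text{két}}\to\mathcal R$ that preserves finite limits. A family in $X_{\text{két}}$ is a cover if and only if its image is jointly surjective on geometric points.*

*Proof.* Since $Y\to X$ is Kummer, $(\overline M_X)_{\mathbb Q}|_Y=(\overline M_Y)_{\mathbb Q}$. Hence the fibre of $Y_\infty(T)\to X_\infty(T)$ over $(T,N)\to X$ is the set $\operatorname{Hom}_X((T,N),Y)$. So $Y_\infty$ is a sheaf of sets on $\mathrm{Aff}/X_\infty$. Its formation commutes with fs fibre products because $N$ is saturated.

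For a strict map $Y'\to Y$ we have $Y'_\infty=Y'\times_YY_\infty$. For $Q$ as in (Q2), the map $W[Q]_\infty\to W_\infty$ is a torsor under $G_P/G_Q$ by (Q1). This group is dual to $Q^{\mathrm{gp}}/P^{\mathrm{gp}}$, so it is finite étale over $W$. By (Q2), the sheaf $Y_\infty$ therefore has a representable étale cover by objects of $\mathcal R$. Hence it lies in $\mathcal R$.

The last assertion holds because $Y_\infty$ has exactly one geometric point, up to isomorphism, over each geometric point of $Y$. ∎

By [HTT, 6.2.3.20] we obtain a geometric morphism
$$\varepsilon\colon\mathrm{Sh}(X_\infty)\to\mathrm{Sh}(X_{\text{két}}),\qquad \varepsilon^*Y=Y_\infty,\qquad(\varepsilon_*F)(Y)=F(Y_\infty).$$
Each geometric point $\xi$ of $X_\infty$ gives a point of the Kummer étale topos, with stalks
$$E_\xi=(\varepsilon^*E)(\xi)=\operatorname*{colim}_{\xi\to Y_\infty}E(Y).$$
These points detect covers by Lemma 3, so they are conservative for truncated sheaves.

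The log schemes $W^{(n)}$, with $n$ invertible on $W$, are neighbourhoods of $\xi$ through $\xi\to W^{(\infty)}\to (W^{(n)})_\infty$. They are cofinal. Indeed, let $Y$ be any neighbourhood of $\xi$. For $Q\subset\frac1nP$, the fs fibre product $W[Q]\times_WW^{(n)}$ is $W^{(n)}\times G_P/G_Q$. So by (Q2), the map $Y\times_XW^{(n)}\to W^{(n)}$ is strict étale near the marked point once $n$ is sufficiently divisible. It then has a unique pointed section over the strictly local scheme $S^{(n)}$. Thus there is a unique germ of a pointed map $W^{(n)}\to Y$, which proves cofinality. We conclude that
$$E_\xi=\operatorname*{colim}_{W,\,n}E(W^{(n)}),\qquad n\text{ invertible on }W. \tag{4.1}$$

**Proposition 4.** *The functor $\varepsilon^*$ is an equivalence from truncated sheaves on $X_{\text{két}}$ to rigid sheaves on $X_\infty$.*

*Proof.* Let $E$ be truncated. Then $\varepsilon^*E$ is the sheafification of $T\mapsto\operatorname{colim}_{T\to Y_\infty}E(Y)$. This presheaf is truncated, because the colimit is filtered by Lemma 3. It is also the colimit, over $Y\to E$, of the rigid presheaves $Y_\infty$, so it satisfies (C) and (R). By Lemma 1, $\varepsilon^*E$ is rigid.

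Now let $F$ be a rigid sheaf. Then $\varepsilon_*F$ is truncated. By (4.1), Lemma 2 and (C),
$$(\varepsilon_*F)_\xi=\operatorname*{colim}_{W,\,n}\operatorname{Tot}F\bigl(W^{(\infty)}\times G_{\frac1nP}^{\,\bullet}\bigr)=\operatorname{Tot}F\bigl(S^{(\infty)}\times H^\bullet\bigr).$$
Here $H$ is the intersection of the groups $G_{\frac1nP}$ for $n$ invertible in $k$.

The group $H$ is dual to $P^{\mathrm{gp}}\otimes\mathbb Q/\mathbb Z_{(p)}$, which is zero if $p=0$ and is $p$-power torsion otherwise. Hence $H(k)$ is trivial. Each $S^{(\infty)}\times H^j$ is thus integral over $S$ with a single point over $x$. So it is strictly local, and all the simplicial structure maps are local. By (R), the cosimplicial space above is constant, with value $F(\xi)$.

This shows that the counit $\varepsilon^*\varepsilon_*F\to F$ is an equivalence on geometric points. Both sides are rigid, so it is an equivalence.

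By the triangle identity, $\varepsilon^*$ carries the unit $E\to\varepsilon_*\varepsilon^*E$ to an equivalence. The points $\xi$ are conservative for truncated sheaves, so the unit is an equivalence too. ∎

**Proof of (a).** The functor $\varepsilon^*$ preserves constant sheaves. By full faithfulness,
$$\Gamma(X_{\text{két}},\underline V)=\underline V(X_\infty)$$
for every truncated $V$. This compares (1) and (2).

Every object of $\mathcal R$ is a rigid sheaf of sets. Conversely, by Proposition 4 every rigid sheaf of sets is a colimit, in sheaves of sets, of objects $Y_\infty$. Such a colimit lies in $\mathcal R$. Indeed, the étale algebraic spaces over a scheme $T$ are exactly the sheaves of sets pulled back from $T_{\text{ét}}$, and these are closed under colimits.

So $\varepsilon^*$ identifies the ordinary Kummer étale topos with $\mathcal R$, and the covers in $\mathcal R$ are the epimorphic families. The sites $X_{\text{két}}$ and $\mathcal R$ therefore have the same sheaves of sets. Both have finite limits, so they have the same sheaves of spaces [HTT, 6.4.5.6]. This identifies (1) with (4). ∎

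## 5. A Vietoris lemma

**Lemma 5.** *Let $f_n\colon\mathcal E_n\to\mathcal B_n$, $n\ge1$, be a map of inverse systems of ∞-topoi. Assume the following for all $n$ and $e$.*

* **(i)** *For every finite set $\Sigma$, the map $\underline\Sigma\to f_{n*}\underline\Sigma$ is an isomorphism.*
* **(ii)** *For every finite group $A$ of exponent dividing $e$, the map*
$$(R^qf_{n*}A)|_{\mathcal B_{ne}}\to R^qf_{ne*}A$$
*is trivial for $q=1$, and for all $q\ge1$ if $A$ is abelian.*

*Then for every π-finite space $V$, the map*
$$B(V):=\operatorname*{colim}_n\Gamma(\mathcal B_n,\underline V)\longrightarrow E(V):=\operatorname*{colim}_n\Gamma(\mathcal E_n,\underline V)$$
*is an equivalence.*

*Proof.* First let $K=\coprod_jBA_j$ be a finite groupoid, and let $e$ be a multiple of the exponents of the $A_j$.

The unit $\underline K\to f_{n*}\underline K$ is fully faithful: sections of $\underline K$ are locally constant, and (i) applies to the sets of isomorphisms between objects of $K$. By (i) for $\pi_0K$, the sheaf of components of $f_{n*}\underline K$ is $\coprod_jR^1f_{n*}A_j$. The image of $\underline K$ in it consists of the base points.

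By (ii), the map $(f_{n*}\underline K)|_{\mathcal B_{ne}}\to f_{ne*}\underline K$ therefore factors through $\underline K$. So $B(K)\to E(K)$ is fully faithful and essentially surjective.

For general $V$, put $K=\tau_{\le1}V$. For $d\ge2$, the Postnikov tower gives
$$\tau_{\le d}V=\tau_{\le d-1}V\times_LK.$$
Here $L\to K$ is the fibration with fibres $K(\pi_dV,d+1)$, and $K\to L$ is its zero section. The functors $B$ and $E$ preserve finite limits, so by induction it suffices to treat $L$.

Since $B(K)=E(K)$, it suffices to compare the fibres of $B(L)$ and $E(L)$ over a section $s\in\Gamma(\mathcal B_n,\underline K)$. Pulling back the local system $\pi_dV$ along $s$ gives a locally constant sheaf $\mathcal A$ of finite abelian groups, killed by a single integer $e$. The map of fibres is a map of infinite loop spaces. On homotopy groups it is
$$\operatorname*{colim}_{n\mid m}H^i(\mathcal B_m,\mathcal A)\to\operatorname*{colim}_{n\mid m}H^i(\mathcal E_m,\mathcal A),\qquad 0\le i\le d+1. \tag{5.1}$$

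Conditions (i) and (ii) are local on the base, so they also hold for $\mathcal A$. Take the colimit over $m$ of the Leray spectral sequences
$$H^a(\mathcal B_m,R^qf_{m*}\mathcal A)\Rightarrow H^{a+q}(\mathcal E_m,\mathcal A).$$
By (ii), the rows $q>0$ vanish in the colimit. By (i), the row $q=0$ is the source of (5.1). So (5.1) is an isomorphism. ∎

In both applications, condition (ii) comes from the following fact. Cohomology of profinite groups is continuous, and all actions are trivial.

**(T)** *Let $I$ be $\mathbb Z^r$ or $\prod_{\ell\ne p}\mathbb Z_\ell^r$, and let $A$ be a finite group of exponent dividing $e$. Then restriction $H^q(I,A)\to H^q(eI,A)$ is trivial for $q=1$, and for all $q\ge1$ if $A$ is abelian.*

Indeed, every homomorphism $I\to A$ kills $eI$, and $H^q(I,A)=\operatorname{Hom}(\bigwedge^qI,A)$ for abelian $A$.

## 6. Parts (b) and (c)

**Proof of (b).** We apply Lemma 5 to $f_n\colon\mathrm{Sh}(X_\infty)\to\mathrm{Sh}(X_n)$. Its conclusion is exactly (b). Its hypotheses can be checked on étale stalks at geometric points $t$ of affine schemes $T$.

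A map $T\to X_n$ gives $T$ an fs log structure $N$, and by definition $T\times_{X_n}X_\infty=(T,N)_\infty$. Use the local notation for $(T,N)$ at $t$. Put
$$I=G_P(k)\cong\prod_{\ell\ne p}\mathbb Z_\ell^r,\qquad r=\operatorname{rank}P^{\mathrm{gp}}.$$
For truncated $V$, Lemma 2, (C) and (3.1) give
$$(f_{n*}\underline V)_t=\operatorname*{colim}_W\underline V(W_\infty)=\operatorname{Tot}\underline V\bigl(S^{(\infty)}\times G_P^\bullet\bigr)=\operatorname{Tot}C(I^\bullet,V), \tag{6.1}$$
where $I^\bullet$ is the nerve of $I$. Taking $V$ to be a finite set gives (i). Taking $V=K(A,q)$ gives $(R^qf_{n*}A)_t=H^q(I,A)$.

For (ii), suppose that $T$ maps to $X_{ne}$. This gives a log structure $N'\supset N$ with $\overline{N'}=\frac1e\overline N$. Choose a chart $\frac1eP$ for $N'$ at $t$. It restricts to a chart $P$ for $N$.

The map $(T,N')_\infty\to(T,N)_\infty$ lifts locally to the atlases of (Q1), equivariantly for $G_{\frac1eP}\subset G_P$. So the stalk of the map in (ii) is restriction from $I$ to $G_{\frac1eP}(k)=eI$. It is trivial by (T). ∎

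**Proof of (c).** Let $V$ be π-finite. In an affine chart, the Kato–Nakayama space is the semialgebraic set
$$W^{\log}=W^{\mathrm{an}}\times_{\operatorname{Hom}(P,\mathbb C)}\operatorname{Hom}(P,\mathbb R_{\ge0}\times S^1).$$
So $X^{\log}$ is locally contractible. The presheaf $U\mapsto\operatorname{Map}(\operatorname{Sing}U,V)$ on $X^{\log}$ is a truncated sheaf [DI, Theorem 1.1] with stalks $V$, so it is $\underline V$. Hence $\Gamma(X^{\log},\underline V)$ is the space of maps from (5) to $V$.

By (Q3), there is a geometric morphism $\beta\colon\mathrm{Sh}(X^{\log})\to\mathrm{Sh}(X_{\text{két}})$ with $(\beta_*\underline V)(Y)=\Gamma(Y^{\log},\underline V)$. It suffices to show that $\underline V\to\beta_*\underline V$ is an equivalence at each point $\xi$.

Use the local notation at $\xi$, and fix $W$. We check the hypotheses of Lemma 5 for
$$\tau_n\colon(W^{(n)})^{\log}\to(W^{(n)})^{\mathrm{an}}.$$
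These are proper maps of locally compact Hausdorff spaces, so the stalks of direct images are computed on the fibres [HTT, 7.3.1.18].

At a point of $W^{(n)}$ over $w\in W^{\mathrm{an}}$, the characteristic monoid is $\frac1n\overline M_{W,w}$. The fibre of $\tau_n$ there is a torus with fundamental group $I=\operatorname{Hom}(\frac1n\overline M^{\mathrm{gp}}_{W,w},\mathbb Z)$. It is connected, which gives (i). Passing from $n$ to $ne$ replaces $I$ by $eI$, so (T) gives (ii).

We now apply (4.1), Lemma 5, (Q4) and (C), in that order:
$$\begin{aligned}
(\beta_*\underline V)_\xi
&=\operatorname*{colim}_{W,\,n}\Gamma\bigl((W^{(n)})^{\log},\underline V\bigr)\\
&=\operatorname*{colim}_{W,\,n}\Gamma\bigl((W^{(n)})^{\mathrm{an}},\underline V\bigr)\\
&=\operatorname*{colim}_{W,\,n}\underline V(W^{(n)})\\
&=\underline V(S^{(\infty)}).
\end{aligned}$$
The last space is $V$, because $S^{(\infty)}$ is strictly local. All these identifications commute with the canonical maps from $V$. This proves (c), and with it the Theorem. ∎

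## 7. Remarks

**Part (b) cannot be made protruncated.** Let $X$ be a countably infinite disjoint union of standard log points over $\mathbb C$. Each component of $X_n$ is a thickening of $B\mu_n$, so $\operatorname{colim}_nH^2(X_n,\mathbb Z)$ is torsion. By (6.1), $H^2(X_\infty,\mathbb Z)=\prod_{\mathbb N}\mathbb Q/\mathbb Z$, which is not torsion. In particular, (b) is not a formal passage to the limit.

**Two statements in [CSST2].** Lemma 4.18 there implies that the representable étale site computes the étale cohomology of every stack with affine diagonal. For $B\mathbb G_m$ over $\mathbb C$, that site is the category of sets, whereas $H^2(B\mathbb G_m,\mathbb Z/\ell)\ne0$.

Theorem 6.13 there, which is used to globalize (b), commutes cofiltered limits of profinite spaces with infinite coproducts. Applied to the subsets $\{a\ge i\}\subset\mathbb N$, it would say that the Stone–Čech remainder of $\mathbb N$ is empty.

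Proposition 4 and Lemma 5 take the place of these two statements.
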